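\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ipg}[lem]{}
\newtheorem{rmk}[lem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\DD}{D}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Stor}{\widetilde{\Tor}{}^{R}}
\newcommand{\Ctor}{\check{\Tor}{}^{R}}
\newcommand{\bt}{\mathbin{\overline{\otimes}}}
\newcommand{\st}{\mathbin{\widetilde{\otimes}}}
\newcommand{\Rop}{R^\circ}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title{Stable and complete homology via truncation}
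\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that stable homology and complete homology of
  finitely generated modules coincide over Artin algebras, commutative
  Gorenstein rings, and commutative complete local rings. Once the
  beginning of a projective resolution is discarded, one theory is the
  homology of a limit and the other is the limit of the homologies.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Tate homology of finite groups has two extensions to arbitrary rings.
Vogel's \emph{stable homology} $\widetilde{\Tor}$, published by
Goichot \cite{Goichot}, measures the difference between the two
totalizations of a double complex. Triulzi's \emph{complete homology}
$\check{\Tor}$, the J-completion of Tor, is a limit of satellites
\cite{Triulzi}. The subject of this note is the following theorem of
Celikbas, Christensen, Liang, and Piepmeyer \cite{Complete}.

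\begin{main}
  Assume that the ring $R$ is an Artin algebra, is commutative and
  Gorenstein, or is commutative, local, and complete. If $M$ is a
  finitely generated right $R$-module and $i$ is an integer, then
  \[
    \Ctor_i(M,-) \;\cong\; \Stor_i(M,-)
  \]
  as functors on finitely generated left $R$-modules.
\end{main}

\noindent
The commutative rings in the statement are noetherian. Gorenstein
means that each localization at a prime has finite self-injective
dimension; the Krull dimension may be infinite.

For Artin algebras and complete local rings, the proof in
\cite{Complete} dualizes to stable cohomology and then identifies
Vogel's cohomology with that of Benson and Carlson and that of Mislin.
For Gorenstein rings it uses Gorenstein flat dimension and the
universal property of the J-completion. Another route is through work
of Emmanouil and Manousaki \cite{EM}: the comparison map from stable
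to complete homology is surjective, they identify its kernel as a
derived limit $\lim^1$, and it remains to show that this derived limit
vanishes.

The proof below uses none of these cohomology theories, no Gorenstein
dimension, and no derived limits, and it does not treat surjectivity
and injectivity separately. The idea is to delete the terms of degree
at most $i+1$ from a projective resolution of $M$. Neither theory is
affected, but ordinary Tor disappears from two long exact sequences.
The theorem then says that homology commutes with one particular
limit. Over Gorenstein rings the system in question is eventually
constant in homology, and in the other cases it is the dual of a
direct system.

Besides textbook homological algebra and Matlis duality, the only
input is a result of Goto \cite{Goto}, which is also used in
\cite{Complete}. It is needed only for Gorenstein rings of infinite
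Krull dimension, and a proof is supplied in the Appendix.

\section{Truncation of resolutions}

\noindent
In this section $R$ is any associative ring. Modules are left modules,
right modules are called $\Rop$-modules, and $\otimes$ means
$\otimes_R$. For a complex $X$ we write $X^j=X_{-j}$; the symbols
$X_{\ge k}$, $X_{<k}$, $X^{\ge k}$, and $X^{<k}$ denote hard
truncations. Recall that $F\otimes-$ preserves quasi-isomorphisms if
$F$ is a complex of projective modules with $F_j=0$ for $j\ll0$. So
does $\Hom_R(-,J)$ if $J$ is a complex of injective modules with
$J^j=0$ for $j\ll 0$.

Fix an integer $i$, a projective resolution $P$ of an $\Rop$-module
$M$, and an injective resolution $I$ of an $R$-module $N$. The two
constructions recalled next are independent of the resolutions, and a
homomorphism $N\to N'$ acts on them through any lift $I\to I'$.

\begin{ipg}
  The complex $P\bt I$ has $\prod_{k\ge0}P_{n+k}\otimes I^k$ in degree
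  $n$. Its differential is $\partial'+\partial''$, where
  $\partial'(p\otimes x)=\partial p\otimes x$ and
  $\partial''(p\otimes x)=(-1)^{|p|}p\otimes\partial x$. The elements
  of finite support form the subcomplex $P\otimes I$. With
  $P\st I=(P\bt I)/(P\otimes I)$, \emph{stable homology} is
  \[
    \Stor_i(M,N)=\HH_{i+1}(P\st I)\,.
  \]
\end{ipg}

\begin{ipg}
  \label{complete}
  Set $Z^k=\Ker(I^k\to I^{k+1})$ and $T^k=\Tor^R_{i+k}(M,Z^k)$. The
  exact sequences $0\to Z^k\to I^k\to Z^{k+1}\to0$ give connecting
  maps $\delta\colon T^{k+1}\to T^k$. \emph{Complete homology}
  $\Ctor_i(M,N)$, as constructed by Triulzi, is the limit of the
  satellites
  \[
    S^k=\Coker\bigl(\Tor^R_{i+k}(M,I^{k-1})\to T^k\bigr)
  \]
  along the maps induced by $\delta$; see also \cite{Complete,MR}. As
  $\delta$ factors through $S^{k+1}$, the systems $(S^k)$ and $(T^k)$
  are both cofinal in
  $\cdots\to T^{k+1}\to S^{k+1}\to T^k\to S^k\to\cdots$. Hence
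  \[
    \Ctor_i(M,N)\cong\lim_k T^k\,.
  \]
\end{ipg}

\begin{lem}
  \label{truncate}
  Set $F=P_{\ge i+2}$. There are isomorphisms
  \[
    \Stor_i(M,N)\cong\HH_{i+1}(F\bt I)
    \quad\text{and}\quad
    \Ctor_i(M,N)\cong\lim_k\HH_{i+1}(F\otimes I^{<k})\,,
  \]
  natural with respect to morphisms of injective resolutions.
\end{lem}

\begin{proof}
  The choice of $F$ gives
  \begin{equation}
    \tag{$*$}
    \HH_n(F\otimes I)\cong\HH_n(F\otimes N)=0
    \quad\text{for } n\le i+1\,.
  \end{equation}
  In each degree, the surjection $P\bt I\to F\bt I$ removes only
  finitely many factors, so $P\st I\cong F\st I$. The first
  isomorphism now follows from $(*)$ and the exact sequence
  $0\to F\otimes I\to F\bt I\to F\st I\to0$.

  In the same way, $(*)$ and the exact sequence
  $0\to F\otimes I^{\ge k}\to F\otimes I\to F\otimes I^{<k}\to0$ give
  the first isomorphism in the chain
  \[
    \theta^k\colon\ \HH_{i+1}(F\otimes I^{<k})
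    \cong\HH_i(F\otimes I^{\ge k})
    \cong\HH_{i+k}(F\otimes Z^k)=T^k
    \qquad(k\ge3)\,.
  \]
  The second one holds because $I^{\ge k}$ is a shifted resolution of
  $Z^k$. Explicitly, $\theta^k$ sends the class of a cycle
  $(z^0,\dots,z^{k-1})$, with $z^j\in F_{i+1+j}\otimes I^j$, to
  $[\partial''z^{k-1}]$. A cycle $(z^0,\dots,z^k)$ in
  $F\otimes I^{<k+1}$ satisfies $\partial'z^k=-\partial''z^{k-1}$, so
  the definition of $\delta$ yields
  \[
    \delta[\partial''z^k]=(-1)^{i+k+1}[\partial'z^k]
    =(-1)^{i+k}[\partial''z^{k-1}]\,.
  \]
  Thus, after multiplication by signs that depend only on $i$ and $k$,
  the maps $\theta^k$ form an isomorphism of inverse systems. Pass to
  limits and use \ref{complete}. Every map in this proof is natural
  in $I$.
\end{proof}

\section{Comparison of the two theories}

\noindent
The complex $F\bt I$ is the limit of the complexes $F\otimes I^{<k}$,
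so it remains to interchange homology and limit. Let $R$ be an algebra
over a commutative ring $\kk$, let $E$ be an injective $\kk$-module,
and set $\DD=\Hom_\kk(-,E)$. If $Q$ is a projective resolution of an
$\Rop$-module $L$, then $\DD Q$ is an injective resolution of the
$R$-module $\DD L$.

\begin{lem}
  \label{limit}
  Let $X$ be a complex of $R$-modules, $I$ an injective resolution of
  an $R$-module, and $n$ an integer. The canonical map
  \[
    \rho\colon\HH_n(\Hom_R(X,I))\longrightarrow
    \lim_k\HH_n(\Hom_R(X,I^{<k}))
  \]
  is bijective under either of the following conditions.
  \begin{enumerate}
  \item[\upshape(a)] $\HH^j(X)=0$ for all $j\gg0$.
  \item[\upshape(b)] $I=\DD Q$ for a projective resolution $Q$ of an
    $\Rop$-module.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) For a large $s$, the inclusion into $X$ of the subcomplex
  $\cdots\to X^{s-1}\to\Ker(X^s\to X^{s+1})\to0$ is a
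  quasi-isomorphism. We may therefore assume $X^j=0$ for $j>s$. The
  map $\Hom_R(X,I)\to\Hom_R(X,I^{<k})$ is then bijective in
  homological degrees greater than $s-k$, so it is bijective on
  $\HH_n$ for all $k\gg0$.

  (b) One has $I^{<k}=\DD(Q_{<k})$. Adjunction identifies
  $\Hom_R(X,I)\to\Hom_R(X,I^{<k})$ with the result of applying $\DD$
  to the inclusion $Q_{<k}\otimes X\to Q\otimes X$. The functor $\DD$
  is exact and turns colimits into limits, so $\rho$ is obtained by
  applying $\DD$ to
  \[
    \colim_k\HH_{-n}(Q_{<k}\otimes X)\longrightarrow
    \HH_{-n}(Q\otimes X)\,.
  \]
  This map is bijective, as $Q\otimes X$ is the increasing union of
  the $Q_{<k}\otimes X$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  As $R$ is noetherian, we can choose $P$ with each $P_j$ finitely
  generated. Set $F=P_{\ge i+2}$ and $X=\Hom_{\Rop}(F,R)$. For every
  complex $J$ of $R$-modules, the evaluation isomorphisms
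  $F_j\otimes J^k\cong\Hom_R(X^j,J^k)$ assemble, with the usual signs,
  to a natural isomorphism
  \[
    F\bt J\cong\Hom_R(X,J)\,.
  \]
  Apply this to $I$ and to $I^{<k}$; the latter is bounded, so
  $F\bt I^{<k}=F\otimes I^{<k}$. By Lemma~\ref{truncate}, the map
  $\rho$ for $n=i+1$ becomes a natural transformation
  \[
    \Stor_i(M,-)\longrightarrow\Ctor_i(M,-)\,,
  \]
  whose value at $N$ can be computed from any injective resolution of
  $N$.

  Let $R$ be Gorenstein. For $j>i+2$ one has $\HH^j(X)=\Ext^j_R(M,R)$.
  This module is zero for $j\gg0$: by localization if $\dim R$ is
  finite, and by Proposition~\ref{goto} in general. Thus
  Lemma~\ref{limit}(a) applies.

  If $R$ is an Artin algebra, let $\kk$ be a commutative artinian ring
  over which it is module-finite; if $R$ is complete local, let
  $\kk=R$. In both cases $\kk$ is a finite product of complete local
  rings. Take for $E$ the injective hull of $\kk$ modulo its Jacobson
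  radical. By Matlis duality \cite[thm.~3.2.13]{BH}, the canonical map
  $N\to\DD\DD N$ is bijective for every finitely generated $R$-module
  $N$. If $Q$ is a projective resolution of $\DD N$, then $\DD Q$ is
  therefore an injective resolution of $N$, and Lemma~\ref{limit}(b)
  applies.
\end{proof}

\begin{rmk}
  In \cite[2.5]{Complete} the comparison map $\sigma$ is written as
  $[z]\mapsto([\partial(z^{\ge k})])_k$, with values in
  $\lim_k\HH_i(P\otimes I^{\ge k})$. For $k\ge3$ one may replace $P$
  by $F$ in this system, and a cycle $z$ in $F\bt I$ satisfies
  $\partial(z^{\ge k})=-\partial(z^{<k})$. Thus $-\sigma$ is the
  composite of $\rho$ and the connecting isomorphisms from the proof
  of Lemma~\ref{truncate}. In particular, $\sigma$ itself is bijective
  in all three cases of the Main Theorem; in \cite{Complete} this is
  verified in the Gorenstein case but not in the other two.
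\end{rmk}

\begin{rmk}
  Several ingredients come from earlier work. The formula at the end
  of \ref{complete}, the two hypotheses behind Lemma~\ref{limit}, and
  the use of $\DD Q$ to turn a colimit into a limit appear in
  \cite[1.7, 2.12, 2.13]{Complete}. The description of $P\bt I$ as a
  limit of truncations is recorded by Liang \cite{Liang}, following
  \cite{EM}, on the way to a $\lim^1$ sequence. Passing from $P$ to
  $F$ is a form of dimension shifting in the first argument; see
  \cite[sec.~2]{Stable}, and see Martsinkovsky and Russell \cite{MR}
  for a construction of complete homology from syzygies of $M$ and
  cosyzygies of $N$. What is added here is the use of $(*)$ to express
  both theories through a single system of complexes, after which the
  comparison can be made directly.
\end{rmk}

\appendix
\section*{Appendix}
\stepcounter{section}

\noindent
The next result is due to Goto \cite{Goto}. For completeness we prove
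it by a standard noetherian induction.

\begin{prp}
  \label{goto}
  If $R$ is a commutative Gorenstein ring and $M$ is a finitely
  generated $R$-module, then $\Ext^j_R(M,R)=0$ for all $j\gg0$.
\end{prp}

\begin{proof}
  Write $e^j=\Ext^j_R(-,R)$. By prime filtrations and noetherian
  induction, we may assume that $M=R/\p$ for a prime $\p$ and that the
  claim holds for $M/fM$ whenever $f\notin\p$. As $R$ is
  Cohen--Macaulay, $\p$ is minimal over an ideal generated by a
  regular sequence $x_1,\dots,x_h$. The module $C=R/(x_1,\dots,x_h)$
  has $e^j(C)=0$ for $j>h$. In a prime filtration of $C$, no prime
  other than $\p$ is contained in $\p$; choose $f\notin\p$ that lies
  in all these other primes.

  Let $\q\supseteq\p$ be a prime with $f\notin\q$. The nonzero module
  $C_\q$ has a finite filtration with all factors isomorphic to
  $M_\q$. If some $e^j(M)_\q$ is nonzero, then there is a largest such
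  $j$, as $R_\q$ has finite injective dimension. For this $j$, the
  functor $\Ext^{j+1}_{R_\q}(-,R_\q)$ vanishes on the cokernel of the
  first step $M_\q\to C_\q$ of the filtration. Hence
  $e^j(C)_\q\to e^j(M)_\q$ is surjective, which forces $j\le h$.

  It follows that $e^j(M)_f=0$ for $j>h$. For $j\gg0$ one has
  $e^j(M/fM)=0$, so the exact sequence
  $0\to M\xrightarrow{f}M\to M/fM\to0$ shows that $f$ acts injectively
  on $e^j(M)$. Therefore $e^j(M)=0$ for $j\gg0$.
\end{proof}

\end{document}
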